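\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}
\title{The critical support for non-vanishing of $L$-functions at low-lying heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much Fourier support is needed in the Katz--Sarnak density conjecture to force, under GRH, a positive proportion of non-vanishing in a family of self-dual $L$-functions? The one-level density needs support $2/3$ at the central point of an even orthogonal family, and support $1$ at large low-lying heights. We prove that the $n$-level densities with any total support larger than $1/2$ suffice at every low-lying height. The constant $1/2$ is sharp at the central point of an even orthogonal family, and at odd integer heights for every self-dual symmetry type of fixed sign. The same hypothesis produces simple zeros. As an application we treat quadratic twists of a symmetric square.
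\end{abstract}

\maketitle

\section{Introduction}
One of the main reasons for studying low-lying zeros is to prove that $L$-functions do not vanish. Iwaniec, Luo and Sarnak \cite{ILS} found the best bounds that the one-level density gives at the central point, and Carneiro, Chirre and Milinovich \cite{CCM} did so at every low-lying height. These bounds say nothing about non-vanishing when the admissible Fourier support is too small. In this paper we use the densities of all levels at once. For self-dual families, we show that the point at which they begin to force non-vanishing at all heights is exactly $1/2$.

\subsection{Quadratic twists of a symmetric square}
We begin with a concrete case. Let $\pi$ be the symmetric square of a holomorphic Hecke cusp form for $\mathrm{SL}_2(\Z)$. For odd square-free $d>0$, let $\chi_{8d}=\big(\frac{8d}{\cdot}\big)$. The function $L(s,\pi\otimes\chi_{8d})$ has degree three, conductor $(8d)^3$ and sign $+1$.

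\begin{theorem}\label{T1}
Assume the generalized Riemann hypothesis \textup{(GRH)} for $L(s,\pi\otimes\chi)$, for all real primitive $\chi$ including the trivial character.
\begin{itemize}
\item[(i)] For each $t\ge0$, a positive proportion of the odd square-free $d$ satisfy
\[
L\Big(\frac12+\frac{2\pi it}{3\log 8d},\,\pi\otimes\chi_{8d}\Big)\neq0.
\]
\item[(ii)] For a positive proportion of these $d$, the function $L(s,\pi\otimes\chi_{8d})$ has a simple zero within $O(1/\log d)$ of $s=\frac12$.
\end{itemize}
\end{theorem}

The support available for this family is $2/3$. With that support, the lower bound of \cite{CCM} for the proportion in (i) tends to $-\frac12$ as $t\to\infty$.

\subsection{The critical support}
\subsubsection{Densities of all levels}
Let $\{L(s,f):f\in\mathcal F\}$ be a family of self-dual $L$-functions satisfying GRH, with conductors $c_f$ and symmetry type $G\in\{\mathrm{Sp},\mathrm{SO(even)},\mathrm{SO(odd)}\}$. The sign of every functional equation is $+1$ in the first two cases and $-1$ in the third. We write $\langle\cdot\rangle_Q$ for the average over a finite subset $\mathcal F(Q)$. Non-negative weights are allowed, and proportions are then understood with these weights.

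Let $\nu_f$ be the counting measure, with multiplicity, of the normalized ordinates $\gamma_f\log c_f/2\pi$. When the sign is $-1$ we delete one copy of the central zero. Then $\nu_f$ is a \emph{configuration}, by which we mean a locally finite, integer-valued, even measure on $\R$ whose mass at $0$ is even. For a configuration $\nu$ and an even function $\phi$, put
\[
X(\phi)=\int_\R\phi\,\d\nu-\int_\R\phi(x)\,\d x,
\]
and write $X_f$ when $\nu=\nu_f$. Set $\kappa=1$ for $\mathrm{SO(even)}$ and $\kappa=-1$ for the other two types. With $B$ a standard Brownian motion, define the Gaussian variables
\[
Y(\phi)=\frac\kappa2\,\phi(0)+2\int_0^\infty u^{1/2}\,\widehat\phi(u)\,\d B(u).
\]
For $0<\Delta\le1$, we say that the family \emph{has support $\Delta$} if
\begin{equation}\label{D}
\lim_{Q\to\infty}\Big\langle\prod_{j=1}^nX_f(\phi_j)\Big\rangle_Q=\E\prod_{j=1}^nY(\phi_j)
\end{equation}
for all $n\geq1$ and all even Schwartz functions $\phi_j$ such that
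\begin{equation}\label{S}
\supp\widehat\phi_j\subset[-\delta_j,\delta_j],\qquad \delta_1+\dots+\delta_n<\Delta.
\end{equation}
The case $n=1$ is the one-level density. By Hughes and Rudnick \cite{HR}, the right-hand side of \eqref{D} is the value predicted by Katz and Sarnak \cite{KS}. Hence \eqref{D} follows from the $n$-level density conjectures in the usual region $\sum|u_j|<\Delta$; see \cite{Ru,Gao,HM} for results of this kind.

\subsubsection{Non-vanishing and simple zeros}
Our main results are the following.

\begin{theorem}[Non-vanishing]\label{T2}
Suppose that the family has support $\Delta>\frac12$, and let $t\ge0$. There is $c=c(\Delta,t)>0$ such that, for all large $Q$, a proportion at least $c$ of the $f\in\mathcal F(Q)$ satisfy
\[
\nu_f\big([t-c,\,t+c]\big)=0.
\]
These $f$ have $L\big(\frac12+\frac{2\pi it}{\log c_f},f\big)\ne0$, except when $t=0$ and the sign is $-1$, in which case $L'(\frac12,f)\ne0$.
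\end{theorem}

\begin{theorem}[Simple zeros]\label{T3}
Suppose that the family has support $\Delta>\frac12$. There is $c=c(\Delta)>0$ such that, for all large $Q$, a proportion at least $c$ of the $L(s,f)$ with $f\in\mathcal F(Q)$ have a simple zero with $0<|\gamma_f|\le (c\log c_f)^{-1}$.
\end{theorem}

\subsubsection{Sharpness}
We call a random configuration \emph{$\Delta$-admissible} if $\E\prod X(\phi_j)=\E\prod Y(\phi_j)$ for all even Schwartz functions satisfying \eqref{S}. Such a configuration is consistent with GRH, with the functional equation, and with all the densities of support $\Delta$.

\begin{theorem}[Sharpness]\label{T4}
In each of the following cases there is a $\Delta$-admissible random configuration that almost surely has a point at $t$:
\begin{itemize}
\item[(i)] $\Delta=\frac12$, $\kappa=1$, and $t$ is any integer, including $t=0$;
\item[(ii)] $\Delta=\frac12$, $\kappa=-1$, and $t$ is an odd integer;
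\item[(iii)] $\Delta=\frac12-\frac1{2t}$, $\kappa=\pm1$, and $t>1$ is arbitrary.
\end{itemize}
\end{theorem}

For $\mathrm{SO(even)}$ and $\Delta\le1$, the one-level density bounds the average central order by $\frac1\Delta+\frac12$. This gives non-vanishing only if $\Delta>\frac23$. For every symmetry type, the proportion of non-vanishing obtained in \cite{CCM} tends to $1-\frac1\Delta$ as $t\to\infty$. The thresholds therefore compare as follows.

\smallskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
& one-level density & all levels (sharp)\\
\hline
$\mathrm{SO(even)}$, $t=0$ & $2/3$ & $1/2$\\
\hline
$\mathrm{Sp}$, $\mathrm{SO(even)}$, $\mathrm{SO(odd)}$, $t\to\infty$ & $1$ & $1/2$\\
\hline
\end{tabular}
\end{center}
\smallskip

\noindent{\sc Remark:} These results fall well short of the expected density one. They assume GRH, the proportions are small and are not computed, and unitary families are not covered. When $\kappa=-1$ and $t=0$, the one-level density already works for $\Delta>\frac25$, and we do not determine the threshold there.

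\subsection{Method and earlier work}
Higher level densities have been used to bound the frequency of high order vanishing \cite{HM,LM,DM}. As noted in \cite{DM}, those arguments do worse than the one-level density for small orders. Our approach uses no positive test function at the last step. Instead we evaluate the mean of a ratio $\Lambda(\frac12+\alpha)/\Lambda(\frac12+\alpha')$ of completed $L$-functions from the densities alone (Theorem \ref{T9}). Far to the right of the critical line the ratio grows at a rate proportional to $\frac12$, while the densities determine it with a relative error that decays at a rate proportional to $\Delta$. The functional equation gives the same on the left. If $\Delta>\frac12$, the maximum principle carries the formula onto the critical line.

Several ingredients are not new. The main term is the one in the ratios conjecture \cite{CFZ}. Rodgers \cite{Ro} proved tail bounds like our Lemma \ref{L7} for the zeta function, and used them to deduce averages of ratios from correlations of \emph{unrestricted} support. The convexity step resembles the continuation of multiple Dirichlet series \cite{DGH}. The number $\frac12$ also appears as the length of the approximate functional equation when a mollified first moment is combined with upper bounds under GRH, as in \cite{LeR,DFL}. The use of $L'^2/L$ to detect simple zeros goes back to Conrey and Ghosh \cite{CG}. The examples in Theorem \ref{T4} are in the spirit of the lattice models for the Alternative Hypothesis \cite{LR}.

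\subsection{Notation}
We write $\widehat\phi(u)=\int_\R\phi(x)e^{-2\pi ixu}\,\d x$. Convergence of configurations is vague convergence. The letter $C$ denotes a positive constant that may change from line to line.

\section{Random configurations}

\subsection{Passing to the limit}
\begin{lemma}\label{L5}
Let $\nu_Q$ be random configurations such that $\E\prod X(\phi_j)\to\E\prod Y(\phi_j)$ under \eqref{S}. Then every subsequence has a further subsequence that converges in distribution to a $\Delta$-admissible random configuration.
\end{lemma}

\begin{proof}
Let $\phi$ be a Schwartz function and let $\delta>0$. Choose an even Schwartz function $\rho_0\ge0$ with $\supp\widehat\rho_0\subset[-\delta,\delta]$ and $\int_{-1}^1\rho_0\ge1$. Put $m(x)=\sup_{|y|\ge|x|-1}|\phi(y)|^{1/2}$. Then $\rho=m*\rho_0$ is even and Schwartz, and
\begin{equation}\label{maj}
\rho\ge|\phi|^{1/2},\qquad\supp\widehat\rho\subset[-\delta,\delta].
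\end{equation}
Given $k$, we take $\delta<\Delta/k$ and find that the $k$-th moment of $\int\rho\,\d\nu_Q$ is bounded for large $Q$. This gives tightness, and the set of configurations is closed. The part of $\int\phi\,\d\nu_Q$ coming from $|x|\ge T$ is at most $\sup_{|x|\ge T}|\phi|^{1/2}\int\rho\,\d\nu_Q$. By Fatou's lemma the same moment bounds hold for any limit. Truncation and uniform integrability now show that the mixed moments of the $X(\phi_j)$ converge to those of the limit.
\end{proof}

From here until the end of Section \ref{SecR}, $\nu$ is $\Delta$-admissible with $\frac12<\Delta\le1$.

\begin{lemma}\label{L6}
The variable $\mathcal N=\int(1+x^2)^{-1}\d\nu(x)$ has finite moments of all orders. The identity $\E\prod X(\phi_j)=\E\prod Y(\phi_j)$ holds for all continuous even functions $\phi_j(x)\ll(1+x^2)^{-1}$ satisfying \eqref{S}.
\end{lemma}

\begin{proof}
Fix $k$, and use \eqref{maj} to find an even Schwartz function $\rho\ge\mathbf 1_{[0,1]}$ with $\supp\widehat\rho\subset(-\Delta/k,\Delta/k)$. For $\phi(x)=\rho(x-y)+\rho(x+y)$, the mean and variance of $Y(\phi)$ are bounded uniformly in $y$. Hence $\sup_y\E\,\nu([y,y+1])^k<\infty$, and the first claim follows from Minkowski's inequality.

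For the second claim, replace $\phi_j(x)$ by the Schwartz function $\phi_j(x)\rho(\eta x)/\rho(0)$. Let $\eta\to0$ and apply dominated convergence.
\end{proof}

\subsection{Counting points}
\begin{lemma}\label{L7}
For each $\lambda>0$ there is $C=C(\lambda)$ such that, for every bounded interval $I$,
\[
\E\exp\big(\lambda\,\big|\nu(I)-|I|\big|\big)\le C\,(2+|I|)^C.
\]
\end{lemma}

\begin{proof}
Let $v\ge16$, $\delta=2/v$ and $\mathcal L=\log(2+|I|)$. Selberg's construction \cite{V} gives continuous functions $S^-\le\mathbf 1_I\le S^+$ with Fourier transforms supported in $[-\delta,\delta]$ and with $\int|S^\pm-\mathbf 1_I|=1/\delta$. They are bounded by an absolute constant and decay like $x^{-2}$. Let $\phi^\pm$ be their even parts. Since $\nu$ is even,
\[
\big|\nu(I)-|I|\big|\le v/2+\max_\pm|X(\phi^\pm)|.
\]
We have $|\widehat{\phi^\pm}(u)|\le\min(|I|,|u|^{-1})+1/\delta$. So $Y(\phi^\pm)$ has mean $O(1)$ and variance $O(\mathcal L)$.

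Let $k$ be the largest even integer below $v/4$. Then $k\delta<\Delta$ and $k\ge v/8$. Lemma \ref{L6} gives $\E X(\phi^\pm)^k\le(C_0k\mathcal L)^{k/2}$ with $C_0$ absolute. By Markov's inequality,
\[
\PP\big(\big|\nu(I)-|I|\big|>v\big)\le2\,(C_0\mathcal L/v)^{v/16}\qquad(v\ge\max(16,C_0\mathcal L)).
\]
This is at most $2e^{-2\lambda v}$ once $v$ exceeds a large multiple of $\mathcal L$ depending on $\lambda$. The lemma follows by integration.
\end{proof}

\section{Ratios}\label{SecR}

\subsection{Away from the critical line}
For $\Re a,\Re b>0$ and $|\zeta|\le1$, define
\[
p_a(x)=\frac a{a^2+x^2},\qquad \ell_{a,b}(x)=\int_b^ap_s(x)\,\d s=\frac12\log\frac{x^2+a^2}{x^2+b^2},\qquad \phi_{a,b,\zeta}=\ell_{a,b}+\zeta p_a,
\]
where the path of integration is a line segment. The parameter $\zeta$ is needed only for Theorem \ref{T3}. We have
\begin{equation}\label{FT}
\widehat p_a(u)=\pi e^{-2\pi a|u|},\qquad\widehat\ell_{a,b}(u)=\frac{e^{-2\pi b|u|}-e^{-2\pi a|u|}}{2|u|}.
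\end{equation}
Throughout this section we put
\[
\beta=2\Delta-1\in(0,1],\qquad\varepsilon=\beta/50.
\]
Constants may depend on $\Delta$, but not on the parameter $\sigma\ge2$.

\begin{proposition}\label{P8}
Suppose that $|a-b|\le2\sigma$ and $\varepsilon\sigma\le\Re a\le\Re b$, and let $\phi=\phi_{a,b,\zeta}$. Then
\begin{equation}\label{exp}
\E e^{2|X(\phi)|}+\E e^{2|Y(\phi)|}\ll\sigma^C
\end{equation}
and
\begin{equation}\label{far}
\E e^{X(\phi)}=\E e^{Y(\phi)}+O\big(\sigma^Ce^{-2\pi\Delta(\Re a-\varepsilon\sigma)}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: exponential moments.} We have $\phi(0)\ll1$ and $\widehat\phi(u)\ll\sigma e^{-2\pi\varepsilon\sigma|u|}$. So $Y(\phi)$ has bounded mean and variance, which settles its part of \eqref{exp}.

The function $\phi$ is the even part of
\[
h(x)=\log(a-ix)-\log(b-ix)+\frac{\zeta}{a-ix}.
\]
Let $y=\Im b$. Both $|a-ix|$ and $|b-ix|$ are $\gg\sigma+|x-y|$, and hence $h'(x)\ll\sigma/(\sigma^2+(x-y)^2)$. Let $S$ be the right-continuous function with $\d S=\d\nu-\d x$ and $S(y)=0$. By Lemma \ref{L7} and the Borel--Cantelli lemma, almost surely $S(\pm2^j)=o(2^j)$. Since $\d S$ is even, integration by parts gives
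\[
|X(\phi)|=\Big|\int_\R S(x)h'(x)\,\d x\Big|\ll\int_\R\frac{|S(y+\sigma r)|}{1+r^2}\,\d r.
\]
Apply Jensen's inequality with the probability measure $\frac14(1+|r|)^{-3/2}\d r$, and put $\theta_r=(1+|r|)^{-1/2}\le1$. For some constant $\lambda$, Lemma \ref{L7} yields
\[
\E e^{2|X(\phi)|}\le\sup_r\,\E e^{\lambda\theta_r|S(y+\sigma r)|}\le\sup_r\big(C(2+\sigma|r|)^C\big)^{\theta_r}\ll\sigma^C.
\]

\emph{Step 2: decay of each moment.} Let $w=\Re a-\varepsilon\sigma$. For $\Re z\ge-w$, put $\phi_z=\phi_{a+z,b+z,\zeta}$ and
\[
D_n(z)=\E X(\phi_z)^n-\E Y(\phi_z)^n.
\]
The function $D_n$ is analytic. Step 1 applies to every $\phi_z$, so
\begin{equation}\label{Dn}
D_n(z)\ll n!\,2^{-n}\sigma^C\qquad(\Re z\ge-w),
\end{equation}
uniformly in $n$. We claim that, along the positive real axis,
\begin{equation}\label{rate}
\limsup_{z\to+\infty}z^{-1}\log|D_n(z)|\le-2\pi\Delta.
\end{equation}
In proving this we let constants depend on everything except $z$.

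Fix $\eta>0$ and an integer $K\ge\Delta/\eta$. Take a smooth even partition of unity $\psi_0,\dots,\psi_K$, with $\psi_k$ supported in $(k-1)\eta\le|u|\le(k+1)\eta$ for $k<K$, and $\psi_K$ supported in $|u|\ge(K-1)\eta$. By \eqref{FT}, we may write $\phi_z=\sum_k\phi_{z,k}$, where
\[
\widehat\phi_{z,k}(u)=\psi_k(u)\,e^{-2\pi z|u|}\,\widehat\phi(u).
\]
On $[0,\infty)$, this function and its first two derivatives are $\ll M_ke^{-cu}$, where $c>0$ and $M_k=(1+z)^2e^{-2\pi z(k-1)\eta}$. Two integrations by parts give $\phi_{z,k}(x)\ll M_k(1+x^2)^{-1}$. By Lemma \ref{L6}, both $X(\phi_{z,k})$ and $Y(\phi_{z,k})$ therefore have $L^n$-norm $O(M_k)$.

Now expand $D_n(z)$ as a sum over $(k_1,\dots,k_n)$. The terms with $\sum(k_j+1)\eta<\Delta$ vanish by Lemma \ref{L6}. By H\"older's inequality, every other term is
\[
\ll(1+z)^{2n}e^{-2\pi z(\Delta-2n\eta)}.
\]
Since $\eta$ is arbitrary, \eqref{rate} follows.

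\emph{Step 3: summation.} Let $\Delta'<\Delta$. The function $e^{2\pi\Delta'(z+w)}D_n(z)$ is of exponential type in $\Re z\ge-w$. It is bounded on the boundary line by \eqref{Dn}, and on the real axis by \eqref{rate}. The Phragm\'en--Lindel\"of principle, applied in the two quadrants, shows that it is bounded in the half-plane. It is then bounded by its supremum on the boundary line. Letting $\Delta'\to\Delta$, we obtain
\[
D_n(0)\ll n!\,2^{-n}\sigma^Ce^{-2\pi\Delta w},
\]
uniformly in $n$. Dividing by $n!$ and summing over $n$ gives \eqref{far}.
\end{proof}

\subsection{Crossing the critical line}
Group the points of $\nu$ into pairs $\{x,-x\}$, with multiplicity. The origin supplies $\nu(\{0\})/2$ pairs. Define
\[
R(a)=\prod_{\{x,-x\}}\frac{x^2+a^2}{x^2+\sigma^2}.
\]
Since $\mathcal N<\infty$, this is an even entire function, and its zeros are the points $ix$. It is the scaling limit of a ratio of two completed $L$-functions. We record three properties.
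\begin{itemize}
\item[(R1)] If $|a|\le\sigma$, then every factor has modulus at most $1$.
\item[(R2)] For fixed $\Im a$, the modulus of every factor is non-decreasing in $\Re a\ge0$.
\item[(R3)] If $\Re a>0$, then $R(a)=e^{\pi(a-\sigma)}e^{X(\ell_{a,\sigma})}$ and $R'(a)/R(a)=\pi+X(p_a)$.
\end{itemize}
By \eqref{FT} and Frullani's integral, $Y(\ell_{a,\sigma})$ has mean $\frac\kappa2\log\frac a\sigma$ and variance $\log\frac{(a+\sigma)^2}{4a\sigma}$. For complex $a$, variances are understood bilinearly. Thus
\begin{equation}\label{g}
g(a):=\E e^{Y(\ell_{a,\sigma})}=\begin{cases}(a+\sigma)/(2\sigma),&\kappa=1,\\ (a+\sigma)/(2a),&\kappa=-1.\end{cases}
\end{equation}

We shall twice use the following form of the maximum principle. If $H$ is analytic in $|a|\le\sigma/2$ and
\begin{equation}\label{circ}
H(a)\ll\sigma^C\exp\big(-\pi\beta|\Re a|+2\pi\varepsilon\sigma\big)\qquad(|a|=\sigma/2),
\end{equation}
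then
\begin{equation}\label{in}
H(a)\ll e^{-\beta\sigma/5}\qquad(|a|\le\sigma/4).
\end{equation}
Indeed, $\log|H|$ is subharmonic, the Poisson kernel is at least $\frac13$ for $|a|\le\sigma/4$, and $|\Re a|$ has mean $\sigma/\pi$ on the circle. Hence $\log|H(a)|\le O(\log\sigma)+2\pi\varepsilon\sigma-\beta\sigma/3$, and $\frac13-\frac{2\pi}{50}>\frac15$.

\begin{theorem}[The mean of a ratio]\label{T9}
Let $\nu$ be $\Delta$-admissible with $\frac12<\Delta\le1$. For $\sigma\ge2$ and $|a|\le\sigma/4$,
\[
\E R(a)=e^{-\pi\sigma}\Big(\cosh\pi a+\Big(\frac a\sigma\Big)^{\kappa}\sinh\pi a+O\big(e^{-(2\Delta-1)\sigma/5}\big)\Big).
\]
The implied constant depends only on $\Delta$.
\end{theorem}

\begin{proof}
We have $e^{\pi a}g(a)+e^{-\pi a}g(-a)=\cosh\pi a+(a/\sigma)^\kappa\sinh\pi a$, which is entire. By (R1), the even function
\[
H(a)=e^{\pi\sigma}\,\E R(a)-e^{\pi a}g(a)-e^{-\pi a}g(-a)
\]
is analytic in $|a|<\sigma$. It suffices to verify \eqref{circ} when $\Re a\ge0$. On that circle we have $g(\pm a)\ll1$.

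If $\Re a\ge\varepsilon\sigma$, then (R3) and \eqref{far} give
\[
H(a)\ll\sigma^C\exp\big(\pi\Re a-2\pi\Delta(\Re a-\varepsilon\sigma)\big)+e^{-\pi\Re a},
\]
which implies \eqref{circ}.

If $0\le\Re a<\varepsilon\sigma$, put $a_1=\varepsilon\sigma+i\Im a$. By (R2), (R3) and \eqref{exp},
\begin{equation}\label{near}
e^{\pi\sigma}\big(\E|R(a)|^2\big)^{1/2}\le e^{\pi\sigma}\big(\E|R(a_1)|^2\big)^{1/2}\ll\sigma^Ce^{\pi\varepsilon\sigma}.
\end{equation}
So $H(a)\ll\sigma^Ce^{\pi\varepsilon\sigma}$, which again implies \eqref{circ}. The theorem now follows from \eqref{in}.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\subsection{Proof of Theorem \ref{T2}}
Let $\nu$ be $\Delta$-admissible. At $a=it$, the main term inside the brackets in Theorem \ref{T9} is
\[
\cos\pi t-\frac t\sigma\sin\pi t\quad(\kappa=1),\qquad\qquad\cos\pi t+\sigma\,\frac{\sin\pi t}{t}\quad(\kappa=-1),
\]
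where $\sin(\pi t)/t$ means $\pi$ at $t=0$. In either case this is a non-zero rational function of $\sigma$. It is therefore $\gg_t1/\sigma$ in modulus for large $\sigma$, while the error term is exponentially small. We can thus fix $\sigma\ge4t+2$ and $c_1\in(0,\frac12]$, depending only on $\Delta$ and $t$, such that $|\E R(it)|\ge2c_1$.

If $\nu$ has a point $x$ with $|x-t|\le c_1$, then (R1) gives
\[
|R(it)|\le\frac{|x^2-t^2|}{x^2+\sigma^2}\le c_1.
\]
In all cases $|R(it)|\le1$. It follows that
\[
\PP\big(\nu([t-c_1,t+c_1])=0\big)\ge c_1.
\]
This event is open in the space of configurations. Apply Lemma \ref{L5} to $\nu_f$, with $f$ chosen at random from $\mathcal F(Q)$. The portmanteau theorem then gives the result with $c=c_1/2$. \qed

\subsection{Proof of Theorem \ref{T3}}
We first show that a $\Delta$-admissible configuration has a point of multiplicity one with positive probability. Suppose that it does not. Then, almost surely,
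\[
J(a)=\frac{R'(a)^2}{R(a)}=R(a)\bigg(\sum_{\{x,-x\}}\frac{2a}{x^2+a^2}\bigg)^2
\]
is an even entire function, and every factor of $R$ with $x\ne0$ occurs at least twice. On $|a|=\sigma$, property (R1) gives $|R(a)|^{1/2}/|x^2+a^2|\le1/(x^2+\sigma^2)$ for every pair. Hence $J\ll\sigma^2\mathcal N^2$ on $|a|\le\sigma$, and $\E J(a)$ is analytic inside this disc.

Let $|a|=\sigma/2$ and $\Re a\ge\varepsilon\sigma$. By (R3),
\[
e^{\pi\sigma}J(a)=e^{\pi a}\,(\pi+\partial_\zeta)^2e^{X(\phi_{a,\sigma,\zeta})}\big|_{\zeta=0}.
\]
The variance of $Y(p_a)$ is $1/(4a^2)$. So \eqref{far} and Cauchy's estimate in $\zeta$ give
\[
e^{\pi\sigma}\,\E J(a)=e^{\pi a}\Big(g^*(a)+O\big(\sigma^Ce^{-2\pi\Delta(\Re a-\varepsilon\sigma)}\big)\Big),
\qquad
g^*(a)=g(a)\bigg(\Big(\pi+\frac{g'(a)}{g(a)}\Big)^2+\frac1{4a^2}\bigg).
\]

Next let $|a|=\sigma/2$ and $0\le\Re a<\varepsilon\sigma$, and put $a_1=\varepsilon\sigma+i\Im a$. For a pair with $x\ne0$, property (R2) and the repeated factor give
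\[
\frac{|R(a)|^{1/2}}{|x^2+a^2|}\le\frac{|R(a_1)|^{1/2}}{|x^2+a_1^2|}\ll\frac{|R(a_1)|^{1/2}}{1+x^2}.
\]
The final bound also holds for $x=0$, because $|a|\ge1$. Thus $J(a)\ll\sigma^2\mathcal N^2|R(a_1)|$. By \eqref{near} and the Cauchy--Schwarz inequality, $e^{\pi\sigma}\,\E|J(a)|\ll\sigma^Ce^{\pi\varepsilon\sigma}$.

In $|a|\le\sigma/2$, the only singularity of $g^*$ is a pole of order at most three at $0$. Also $g^*(\pm a)\ll1$ on the boundary circle. Therefore the even function
\[
H(a)=a^2\Big(e^{\pi\sigma}\,\E J(a)-e^{\pi a}g^*(a)-e^{-\pi a}g^*(-a)\Big)
\]
is analytic in this disc and satisfies \eqref{circ}. By \eqref{in}, $H(0)\to0$ as $\sigma\to\infty$.

On the other hand, $-\frac12H(0)$ is the coefficient of $a^{-2}$ in $e^{\pi a}g^*(a)$. When $\kappa=1$, \eqref{g} shows that this coefficient is $\frac18$. When $\kappa=-1$, put $q=\pi+1/\sigma$. Then
\[
e^{\pi a}g^*(a)=\frac\sigma{2a}\big(1+qa+O(a^2)\big)\Big(\frac5{4a^2}-\frac{2q}a+O(1)\Big),
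\]
and the coefficient is $-\frac38(\pi\sigma+1)$. In both cases we have a contradiction.

It remains to make the statement uniform. Let $\mathcal O_T$ be the event that some point of $(-T,T)$ has multiplicity one. This event is open, and such a point is not the origin. Suppose that for every integer $j\geq1$ some $\Delta$-admissible configuration had $\PP(\mathcal O_j)<1/j$. By Lemma \ref{L5}, a limit of these would be $\Delta$-admissible with $\PP(\mathcal O_T)=0$ for all $T$, which we have just excluded. So there is $j=j(\Delta)$ such that $\PP(\mathcal O_j)\ge1/j$ for all $\Delta$-admissible configurations. Lemma \ref{L5} and the portmanteau theorem transfer this to the family. \qed

\section{Lattice examples and the proof of Theorem \ref{T4}}

Let $U$ be Haar-distributed in $\mathrm{SO}(r)$ if $\kappa=1$, and in $\mathrm{USp}(r)$ if $\kappa=-1$. Let $Z_j$ be independent standard Gaussians, and let $\eta_j$ be $1$ for even $j$ and $0$ for odd $j$. Hughes and Rudnick \cite[Theorem 3]{HR} proved that
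\begin{equation}\label{tr}
\E\prod_j(\operatorname{Tr}U^j)^{a_j}=\E\prod_j\big(\sqrt j\,Z_j+\kappa\eta_j\big)^{a_j}\qquad\text{if }\sum_jja_j\le r-1.
\end{equation}
We adjoin $m$ fixed points to the eigenvalues of $U$, in one of two ways:
\begin{itemize}
\item[(a)] $m$ and $r$ are even, and we adjoin the roots of $z^m=-1$;
\item[(b)] $m$ and $r$ are odd, $\kappa=1$, and we adjoin the roots of $z^m=1$.
\end{itemize}
The resulting multiset has $n=m+r$ elements and is stable under conjugation. Almost surely it contains $1$ with multiplicity $0$ in case (a) and $2$ in case (b). Its preimage under $x\mapsto e^{2\pi ix/n}$ is therefore a configuration $\nu_n$.

The $j$-th power sum of the adjoined points vanishes for $0<j<m$. So, if $\supp\widehat\phi\subset(-m/n,m/n)$, Poisson summation gives
\[
X(\phi)=\frac2n\sum_{j\ge1}\widehat\phi\Big(\frac jn\Big)\operatorname{Tr}U^j.
\]
Let $n\to\infty$ with $m/n\to\theta\in(0,1)$, and put $\Delta=\min(\theta,1-\theta)$. Under \eqref{S}, we may use \eqref{tr} to replace the traces by Gaussians in the mixed moments. The means then tend to $\kappa\int_0^\infty\widehat\phi=\frac\kappa2\phi(0)$. The covariances tend to $4\int_0^\infty u\,\widehat\phi_1\widehat\phi_2\,\d u$. These are the mean and covariance of $Y$.

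By Lemma \ref{L5}, a subsequence of $\nu_n$ converges to a $\Delta$-admissible configuration. Almost surely it contains $\theta^{-1}(\Z+\frac12)$ in case (a), and $\theta^{-1}\Z$ in case (b). Taking $\theta=\frac12$ proves (i) and (ii). For (iii), use case (a) with $\theta=(\lfloor t/2\rfloor+\frac12)/t$, for which $|\theta-\frac12|\le\frac1{2t}$. \qed

\section{Proof of Theorem \ref{T1}}

Fix a non-zero smooth function $w\ge0$ supported in $(1,2)$. We average over odd square-free $d$ with weight $w(d/D)$, and normalize the ordinates by $\mathcal L/2\pi$, where $\mathcal L=3\log D$. The proofs of Theorems \ref{T2} and \ref{T3} do not depend on the choice of normalization. Moreover $3\log 8d\sim\mathcal L$, and Theorem \ref{T2} provides a zero-free interval around $t$. It is therefore enough to show that the family has support $\frac23$, with $\kappa=-1$. We follow the Poisson summation method of \cite{So}, used for densities in \cite{Gao}; see \cite{GZ} for the one-level density of such twists.

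\subsection{The explicit formula}
Write $-\frac{L'}L(s,\pi)=\sum_n a(n)\Lambda(n)n^{-s}$. By Deligne's bound, $|a(p^k)|\le3$. By the Sato--Tate law \cite{BGHT}, both $a(p)^2$ and $a(p^2)$ have mean $1$ over the primes. The explicit formula \cite[\S5.5]{IK} then gives, uniformly for $d\asymp D$,
\begin{equation}\label{ef}
X_d(\phi)=-\tfrac12\phi(0)+P_\phi(d)+o(1),
\end{equation}
where
\[
P_\phi(d)=\sum_{p>2}c_\phi(p)\Big(\frac{8d}p\Big),\qquad c_\phi(p)=-\frac{2a(p)\log p}{\mathcal L\sqrt p}\,\widehat\phi\Big(\frac{\log p}{\mathcal L}\Big).
\]
The term $-\frac12\phi(0)$ comes from the squares of primes. We also have
\begin{equation}\label{cov}
\sum_pc_\phi(p)c_\psi(p)\to4\int_0^\infty u\,\widehat\phi(u)\widehat\psi(u)\,\d u,\qquad\sum_p|c_\phi(p)|^2\ll1,\qquad c_\phi(p)\ll\frac{\log p}{\mathcal L\sqrt p}.
\end{equation}

Take $\phi_1,\dots,\phi_r$ with $\supp\widehat\phi_j\subset[-\delta_j,\delta_j]$ and $\sum\delta_j<\frac23$, and write $c_j=c_{\phi_j}$. Then $c_j$ is supported on $p\le N_j=D^{3\delta_j}$, and $N=\prod N_j=D^{2-\eta}$ for some $\eta>0$. Each $\pi\otimes\chi$ is cuspidal. Hence GRH \cite[Theorem 5.15]{IK} and partial summation give, for $k\ne0$ and $0\le\Re s\le1$,
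\begin{equation}\label{grh}
\sum_{p>2}c_j(p)\Big(\frac kp\Big)p^s\ll(1+|s|)\,N_j^{\Re s}\log^3(D|k|).
\end{equation}
The same bound holds if $O(\log D)$ primes are omitted.

\subsection{Moments of the prime sums}
We evaluate
\[
\Sigma=\sum_{d\text{ odd}}\mu^2(d)\,w(d/D)\prod_{j=1}^rP_{\phi_j}(d).
\]
Insert $\mu^2(d)=\sum_{\alpha^2\mid d}\mu(\alpha)$ and let $A=D^{\eta/4}$. By \eqref{grh} with $s=0$, the terms with $\alpha>A$ contribute $O(DA^{-1}\log^{3r}D)=o(D)$. By \cite[Lemma 2.6]{So}, the remaining terms equal
\begin{equation}\label{po}
\sum_{p_1,\dots,p_r>2}\ \prod_jc_j(p_j)\sum_{\substack{\alpha\le A\\(\alpha,2n)=1}}\frac{\mu(\alpha)D}{2\alpha^2n}\sum_{k\in\Z}(-1)^kG_k(n)\,\widetilde w\Big(\frac{kD}{2\alpha^2n}\Big).
\end{equation}
Here $n=p_1\cdots p_r$ and $\widetilde w(\xi)=\int(\cos2\pi\xi x+\sin2\pi\xi x)\,w(x)\,\d x$. The Gauss sum $G_k(n)$ is multiplicative in $n$. By \cite[Lemma 2.3]{So},
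\[
G_0(n)=\varphi(n)\mathbf 1_{n=\square},\qquad G_k(p)=\Big(\frac kp\Big)\sqrt p,\qquad|G_k(n)|\le\sqrt{n\,(k,n)}.
\]

The terms with $k=0$ contribute
\[
\frac{4D\,\widetilde w(0)}{\pi^2}\sum_{p_1\cdots p_r=\square}\ \prod_jc_j(p_j)\prod_{p\mid n}\frac p{p+1}+O(D/A).
\]
The factor in front is asymptotic to the total weight of the family. By \eqref{cov}, only the tuples made of distinct primes, each occurring exactly twice, survive as $D\to\infty$. The factors $p/(p+1)$ may also be removed. So the sum tends to the mixed moment of the centered variables $Y(\phi_j)+\frac12\phi_j(0)$.

For $k\ne0$, put $\xi=|k|D/2\alpha^2$. Let $V_\pm$ be the Mellin transform of $y^{1/2}\widetilde w(\pm y)$. It decays rapidly on the line $\Re s=\frac12+\epsilon$, where $\epsilon>0$ is small, and
\[
n^{-1/2}\,\widetilde w(\pm\xi/n)=\frac1{2\pi i}\int_{(\frac12+\epsilon)}V_\pm(s)\,\xi^{-1/2-s}n^s\,\d s.
\]
On this line, $(D/2\alpha^2)\,|\xi^{-1/2-s}|\le|k|^{-1-\epsilon}$.

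Split the tuples $(p_1,\dots,p_r)$ according to which coordinates coincide. Write $n=n_1n_2$, where $n_1$ is the product of the primes that occur once. Then
\[
\frac{G_k(n)}{\sqrt n}=\Big(\frac k{n_1}\Big)\frac{G_k(n_2)}{\sqrt{n_2}},
\]
and the last factor is at most $(k,n_2)^{1/2}$ in modulus.

Fix the repeated primes. The other primes are distinct and coprime to $2\alpha n_2$. By inclusion--exclusion, the sum over them is a combination of $O(1)$ products of sums over a single prime. We bound a sum containing one $c_j$ by \eqref{grh}. We bound a sum containing two or more of the $c_j$ in absolute value, using \eqref{cov}, and we do the same for the final sum over the repeated primes. Since
\[
\sum_{k\ne0}(k,n_2)^{1/2}|k|^{-1-\epsilon}\log^{3r}(D|k|)\ll D^\epsilon,
\]
the terms with $k\ne0$ in \eqref{po} total
\[
\ll AN^{1/2+\epsilon}D^\epsilon\ll D^{1-\eta/4+3\epsilon}=o(D).
\]
Thus the mixed moments of the $P_{\phi_j}$ tend to the required Gaussian moments.

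\subsection{Conclusion}
It remains to discard the error $o(1)$ in \eqref{ef}. Fix $\phi$ and an integer $k\geq1$, and take $\rho$ as in \eqref{maj} with $k\delta<\frac13$. We have just shown that $P_\rho$ has bounded $2k$-th moment. By \eqref{ef} and GRH,
\[
|P_\phi(d)|\ll1+\int\rho\,\d\nu_d\ll1+|P_\rho(d)|.
\]
So every moment of $P_\phi$ is bounded. H\"older's inequality and \eqref{ef} now give \eqref{D} with $\Delta=\frac23$ and $\kappa=-1$. Theorems \ref{T2} and \ref{T3} complete the proof. \qed

\end{document}
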